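\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bs}{\backslash}

\title{Miyawaki type lifts for $E_{7,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
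\begin{abstract}
Let $\fT$ be the exceptional tube domain. To any two elliptic eigen cusp forms of level one whose weights differ by $12$ we attach a non-zero Hecke eigen cusp form on $\fT$, and we compute its degree $56$ $L$-function. This gives the analogues for $E_{7,3}$ of both lifts conjectured by Miyawaki for Siegel modular forms of degree three. There is no octonionic domain of degree four to pull back from. The lifts are obtained instead by decomposing the product of the Ikeda type lift with Kim's singular form of weight $4$, or with its complex conjugate. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the adjoint group of type $E_{7,3}$ over $\Q$ which splits at every prime, let $\fT\subset\C^{27}$ be its tube domain, and let $\Gamma$ be Baily's modular group. Arthur's conjecture \cite{Ar} predicts several families of holomorphic cusp forms on $\fT$ coming from elliptic modular forms. To our knowledge, the only one constructed in the literature is the Ikeda type lift of Kim and Yamauchi \cite{KY1}.

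For Siegel modular forms, the next family after the Ikeda lift \cite{I1} depends on two elliptic cusp forms. Miyawaki \cite{Mi} conjectured two such lifts in degree three, now called types I and II. Ikeda \cite{I2} obtained the first, up to non-vanishing, by pulling back his lift of degree four. Kim and Yamauchi \cite{KY2,KY3} pulled back their own lift in the same way and obtained cusp forms on the classical group $GSpin(2,10)$. To reach $\fT$ itself by a pullback, one would need a tube domain of $4\times4$ Hermitian matrices over the Cayley numbers, and no such domain exists.

In this paper we construct lifts of both types on $\fT$. The notation below is explained in Sections 2 and 3. Let $f\in S_{2k}(SL_2(\Z))$ be a normalized Hecke eigenform, and let $F_f\in S_{2k+8}(\Gamma)$ be its Ikeda type lift. Let $\Theta$ be Kim's singular modular form of weight $4$ \cite{Ki}. Put
$$\Psi_f^+=\Theta F_f\in S_{2k+12}(\Gamma),\qquad
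\Psi_f^-={\rm Hol}\big(\overline{\Theta}F_f\det({\rm Im}\,Z)^4\big)\in S_{2k+4}(\Gamma),$$
where ${\rm Hol}$ is the orthogonal projection onto holomorphic cusp forms.

If $T$ is a positive definite integral element of the exceptional Jordan algebra with $\det T=1$, then $\vartheta_T(\tau)=\Theta(\tau T^{-1})$ is a modular form of weight $12$ for $SL_2(\Z)$. It is the theta series of Elkies and Gross \cite{EG} (see also \cite{Sh}). Put $\vartheta_T^+=\vartheta_T$ and $\vartheta_T^-=\overline{\vartheta_T}\,({\rm Im}\,\tau)^{12}$.

For normalized eigenforms $f,h$, let $\pi_f,\pi_h$ be the associated cuspidal representations, and let $\{\alpha_p^{\pm1}\}$, $\{\beta_p^{\pm1}\}$ be their Satake parameters. The class $s_p(\alpha,\beta)$ in $\widehat G=E_7(\C)$ is defined in (\ref{sat}).

\begin{theorem}\label{main}
Fix a sign $\pm$ such that $\ell=2k\pm12$ is at least $12$. Then
$$\Psi_f^\pm=\sum_h\cF_{f,h},$$
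where $h$ runs over the normalized Hecke eigenforms in $S_\ell(SL_2(\Z))$, and the cusp forms $\cF_{f,h}\in S_{2k+8\pm4}(\Gamma)$ have the following properties.
\begin{enumerate}
\item Every $\cF_{f,h}$ is non-zero.
\item $\cF_{f,h}$ is a Hecke eigenform, with Satake parameter $s_p(\alpha_p,\beta_p)$ at every prime $p$.
\item Its degree $56$ standard $L$-function is
$$L(s,{\rm Sym}^2\pi_f\times\pi_h)\prod_{i=-4}^{4}L(s+i,\pi_h)\prod_{i=-5}^{5}L(s+i,\pi_f)\prod_{i=-2}^{2}L(s+i,\pi_f).$$
\item If $\det T=1$, its $T$-th Fourier coefficient is $c^\pm\langle\vartheta_T^\pm f,h\rangle/\langle h,h\rangle$. Here $c^+=1$, and $c^->0$ depends only on $k$.
\end{enumerate}
\end{theorem}

If vector valued forms are allowed, the two weights may vary independently.

\begin{theorem}\label{vector}
Let $f\in S_{2k}(SL_2(\Z))$ and $h\in S_\ell(SL_2(\Z))$ be normalized Hecke eigenforms with $\ell\ge 2k+12$. Then $G(\A)$ has a cuspidal representation which is holomorphic at infinity, and unramified with Satake parameter $s_p(\alpha_p,\beta_p)$ at every $p$.
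\end{theorem}

The proof produces a substitute for the missing pullback. We define Hecke operators $\sT_n$ on $G$, depending on $f$, and show that
\begin{equation}\label{kernel}
\mathcal K_f^\pm(Z,\tau)=\sum_{n\ge1}n^{\frac{\ell-1}2}(\sT_n\Psi_f^\pm)(Z)\,q^n,\qquad q=\exp(2\pi\sqrt{-1}\,\tau),
\end{equation}
is an elliptic cusp form in $\tau$. It then equals $\sum_h\cF_{f,h}(Z)h(\tau)$. In particular $\cF_{f,h}$ is obtained from $\Psi_f^\pm$ by an explicit Hecke operator.

The modularity of (\ref{kernel}) comes from a local identity, Proposition \ref{key}. We prove it by computing a double Whittaker integral on a representation of $G(\Q_p)\times PGL_2(\Q_p)$ in two orders. This is in the spirit of the comparisons of Mao and Rallis \cite{MR}, although our two groups do not form a dual pair. The study of tensor products of small representations through the Siegel parabolic subgroup goes back to Dvorsky and Sahi \cite{DS}. As in \cite{KY3}, non-vanishing is read off from a Fourier coefficient which is a Rankin--Selberg $L$-value.

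\begin{remark}
The conjectural Arthur parameter of $\cF_{f,h}$ factors through
$$SL_2(\C)\times Spin_3(\C)\times Spin_9(\C)\longrightarrow SL_2(\C)\times Spin_{12}(\C)\longrightarrow\widehat G.$$
Its three components are the parameter of $h$, the parameter of $f$, and the principal $SL_2$ of $Spin_9$. The unipotent orbit has type $D_5$, whereas that of $F_f$ has type $E_6$. We do not prove that these parameters occur with multiplicity one, and we do not compute the Petersson norm of $\cF_{f,h}$.
\end{remark}

\begin{remark}
The eigenvalues of $s_p(\alpha_p,\beta_p)$ of largest absolute value are $\alpha_p^{\pm1}p^5$. So the Hecke eigenvalues of $\cF_{f,h}$ determine $f$, and then $h$. They differ from those of any Ikeda type lift, for which $p^8$ occurs. With $d(j)=\dim S_j(SL_2(\Z))$, we obtain
$$\dim S_\kappa(\Gamma)\ge d(\kappa-8)+d(\kappa-12)d(\kappa)+d(\kappa-4)d(\kappa-16).$$
\end{remark}

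\begin{remark}\label{ex}
By \cite{EG}, $\vartheta_1=1+720q+\cdots$, and there is an element $E$ with $\vartheta_E=1+196560q^2+\cdots$. The first lifts have weight $24$. Here $f=\Delta$ and $h=q+(540\pm12\sqrt{144169})q^2+\cdots$. The Fourier coefficients of $\cF_{\Delta,h}$ at $1$ and at $E$ are respectively
$$\frac12\pm\frac{13}{2\sqrt{144169}},\qquad \frac12\mp\frac{47}{2\sqrt{144169}}.$$
\end{remark}

Sections 2 and 3 collect what we need about $\fT$, $F_f$ and $\Theta$. Section 4 treats a double coset space. In Section 5 we compute the action of the Hecke algebra, and in Section 6 we prove the local identity. The two theorems are proved in Sections 7 and 8.

\section{Preliminaries}

\subsection{The exceptional domain}\label{domain}
We follow \cite[Sections 2 and 3]{KY1}, except that our group is adjoint. Let $\J$ be the exceptional Jordan algebra with its self-dual lattice $\J(\Z)$, unit $1$, trace $\Tr$, determinant $\det$, adjoint $X\mapsto X^\#$ and pairing $(X,Y)$. Let $\Omega\subset\J$ be the variety of elements of rank one. For $X\in\Omega\cup\{0\}$,
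\begin{equation}\label{rankone}
\det(1-X)=1-\Tr X,\qquad (1-X)^\#=(1-\Tr X)1+X.
\end{equation}
The domain $\fT$ consists of the $Z\in\J(\C)$ with ${\rm Im}\,Z>0$.

We realize $G$ as the group of birational transformations of $\J$ generated by $n(B):Z\mapsto Z+B$, by $\iota:Z\mapsto-Z^{-1}$, and by
$$M=\{m\in GL(\J)\mid\det(mZ)=\nu(m)\det Z\}.$$
Let $N=n(\J)$ and $P=MN$. The modulus character of $P$ is $|\nu|^9$. Define a right action of $M$ by $(X\cdot m,Z)=(X,mZ)$, and put $\bar n(B)=\iota n(B)\iota$. Then $m\,\bar n(X\cdot m)=\bar n(X)\,m$.

The group $G$ has a reductive model over $\Z$ which splits over each $\Z_p$ (\cite{Ba}, \cite{Gr}). Put $K_p=G(\Z_p)$ and $K=\prod_pK_p$. A superscript $+$ denotes the intersection with the identity component of $G(\R)$. Then $\Gamma=G(\Q)^+\cap K$. The Iwasawa decomposition and strong approximation give
\begin{equation}\label{sa}
G(\A_f)=N(\A_f)M(\Q)^+K.
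\end{equation}

The group $M(\Z_p)$ is transitive on the primitive elements of $\Omega(\Q_p)\cap\J(\Z_p)$, and on the elements of $\J(\Z_p)$ of unit determinant. The group $M(\Q)^+$ is transitive on the positive definite elements of $\J(\Q)$. For these facts see \cite[Section 3]{KKY}. The stabilizer of $1$ in $M$ is ${\rm Aut}(\J)$.

The elements $u(b)=n(b1)$, $a(t):Z\mapsto tZ$ and $\iota$ generate a subgroup $H\simeq PGL_2$. It commutes with ${\rm Aut}(\J)$, and it acts on the points $\tau1$ by fractional linear transformations. Put $\bar u(c)=\iota u(c)\iota$ and $K'_p=H(\Z_p)$.

\subsection{Modular forms on $\fT$}
Put $\e(x)=\exp(2\pi\sqrt{-1}x)$. Let $\psi=\prod\psi_p$ be the character of $\A_f$ with $\psi(x)=\e(-x)$ for $x\in\Q$. For even $\kappa$, the slash operator of weight $\kappa$ satisfies $F|m=\nu(m)^{\kappa/2}F(mZ)$ and $F|\iota=\det(Z)^{-\kappa}F(-Z^{-1})$.

An \emph{adelic form} of weight $\kappa$ is a function $F(Z,g)$ on $\fT\times G(\A_f)$, right invariant under an open subgroup, such that $F(\cdot,\gamma g)|\gamma=F(\cdot,g)$ for $\gamma\in G(\Q)^+$. The group $G(\A_f)$ acts by right translation. Forms for $\Gamma$ are the same as $K$-fixed adelic forms, so the spherical Hecke algebras $\mathcal H_p$ of $G(\Q_p)$ act on them. If $F(Z,g)=\sum_Ta_T(g;F)\e((T,Z))$ is holomorphic, then
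\begin{equation}\label{equiv}
a_T(n(B)mg;F)=\psi((T,B))\,\nu(m)^{-\kappa/2}a_{T\cdot m}(g;F)
\end{equation}
for $B\in\J(\A_f)$ and $m\in M(\Q)^+$. Hence a cusp form is determined by the function $a_1(\cdot\,;F)$.

We use the same conventions for $H$. Restriction to $Z=\tau1$ and $g\in H(\A_f)$ multiplies the weight by $3$.

Let $\st_p$ be $p^{-1/2}$ times the characteristic function of $K_p'a(p)K_p'$. Define polynomials $U_j$ by $\sum_{j\ge0}U_j(x)z^j=(1-xz+z^2)^{-1}$. Suppose that $L$ is a linear map on a smooth $H(\Q_p)$-module with $L(u(b)v)=\psi_p(b)L(v)$. For $K_p'$-fixed $v$, the usual recursion gives
\begin{equation}\label{rec}
L(U_j(\st_p)v)=p^{j/2}L(a(p^j)v)\quad(j\ge0),\qquad L(a(p^j)v)=0\quad(j<0).
\end{equation}

\subsection{Holomorphic projection}
The following is the analogue of Sturm's formula \cite{St}. We need it in weights where the usual Poincar\'e series do not converge absolutely, so we give a proof. Write $Y={\rm Im}\,Z$.

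\begin{lemma}\label{hol}
Let $\kappa\ge28$. Let $F=\sum_Ta(T,Y)\e((T,{\rm Re}\,Z))$ be a smooth function of weight $\kappa$ for $\Gamma$ such that $|F|\det Y^{\kappa/2}$ is rapidly decreasing. For $T>0$, the $T$-th Fourier coefficient of ${\rm Hol}(F)$ is the absolutely convergent integral
$$C_\kappa\det T^{\kappa-9}\int_{Y>0}a(T,Y)e^{-2\pi(T,Y)}\det Y^{\kappa-18}\,dY,$$
where $C_\kappa>0$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Recall that $\int_{Y>0}e^{-(T,Y)}\det Y^{s-9}dY$ converges for $s>8$ and is proportional to $\det T^{-s}$. Let $d^*Z=\det Y^{-18}d({\rm Re}\,Z)\,dY$ and $\Gamma_\infty=\Gamma\cap P$. The Eisenstein series $\mathcal E=\sum_{\Gamma_\infty\bs\Gamma}\det({\rm Im}\,\gamma Z)^{10}$ converges, and it is $O(\det Y^{10})$ on a Siegel set.

Put $r_T=\sum\e((T',Z))$, summed over the $(\Gamma\cap M)$-orbit of $T$. By Parseval's identity and unfolding, $\int_{\Gamma_\infty\bs\fT}|r_T|^2\det Y^{\kappa-10}d^*Z$ is a multiple of
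\begin{equation}\label{gam}
\int e^{-4\pi(T,Y)}\det Y^{\kappa-28}\,dY,
\end{equation}
which is finite. The Cauchy--Schwarz inequality, applied to the sum over $\gamma$, gives
$$\int_{\Gamma\bs\fT}\Big(\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\big|(r_T|\gamma)\big|\Big)^2\det Y^\kappa\,\mathcal E^{-1}\,d^*Z<\infty.$$
So $P_T=\sum_\gamma r_T|\gamma$ converges locally uniformly to a modular form of weight $\kappa$.

If the $S$-th Fourier coefficient of $P_T$ is non-zero, this bound and Parseval's identity show that (\ref{gam}), with $S$ in place of $T$, converges over a Siegel set. When the last row of $S$ vanishes, the integral over the entry $Y_{33}$ diverges. Hence $P_T$ is a cusp form, and $\langle F,P_T\rangle=\langle{\rm Hol}(F),P_T\rangle$.

Since $\int_{\Gamma\bs\fT}|F|^2\det Y^\kappa\,\mathcal E\,d^*Z<\infty$, the Cauchy--Schwarz inequality and Parseval's identity justify unfolding $\langle F,P_T\rangle$. The result is a multiple of the stated integral. The same applies to ${\rm Hol}(F)$, and the lemma follows.
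\end{proof}

\section{Ikeda type lift and the singular form}

\subsection{Degenerate principal series}
Fix a prime $p$. Let $\cO$ be the ring of rational functions of a variable $\alpha$ which have no pole on $|\alpha|=1$. Let $\dagger$ be its involution $\alpha\mapsto\alpha^{-1}$. We write $\alpha=p^s$, so that $|x|^s=\alpha^{-{\rm ord}_p(x)}$.

Let $I$ and $I'$ be the spaces of smooth $\cO$-valued functions on $G(\Q_p)$ and $H(\Q_p)$ satisfying respectively
$$\phi(n(B)mg)=|\nu(m)|^{s+\frac92}\phi(g),\qquad \varphi(u(b)a(t)x)=|t|^{s+\frac12}\varphi(x).$$
Let $\phi^0$ and $\varphi^0$ be the spherical vectors with value $1$ at the identity. Put
$$c'(\alpha)=1-p^{-1}\alpha^{-2},\qquad c(\alpha)=c'(\alpha)(1-p^{-5}\alpha^{-2})(1-p^{-9}\alpha^{-2}).$$
These are units of $\cO$. For $\det T\ne0$ and $t\neq0$, define
\begin{align*}
W_T(\phi)&=\frac{|\det T|^{-s}}{c(\alpha)}\int_{\J(\Q_p)}\phi(\iota n(B))\psi_p(-(T,B))\,dB,\\
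w_t(\varphi)&=\frac{|t|^{-s}}{c'(\alpha)}\int_{\Q_p}\varphi(\iota u(b))\psi_p(-tb)\,db.
\end{align*}
The integrals converge for large $|\alpha|$. They are Laurent polynomials in $\alpha$ for sections whose restriction to the maximal compact subgroup is independent of $\alpha$ \cite{Ka2}. Thus $W_T$ and $w_t$ take values in $\cO$. A change of variables gives
\begin{equation}\label{Wm}
W_T(n(B)m\phi)=\psi_p((T,B))|\nu(m)|^{\frac92}W_{T\cdot m}(\phi),\qquad w_t(a(t')\varphi)=|t'|^{\frac12}w_{tt'}(\varphi).
\end{equation}
In particular $W_T(\phi)$ is locally constant in $T$.

We use two standard facts about $I'$. At every point of the unit circle it is irreducible, and $\varphi$ is determined by the function $t\mapsto w_t(\varphi)$. The normalized intertwining operator is regular there, and it gives an $H(\Q_p)$-equivariant semilinear involution $\dagger$ of $I'$ with $w_t(\varphi^\dagger)=w_t(\varphi)^\dagger$.

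The value $W_T(\phi^0)$ is the normalized Siegel series $\widetilde f_T^p(\alpha)$ of \cite{KY1}. It vanishes unless $T\in\J(\Z_p)$. By Karel's results (\cite{Ka1,Ka2}, see also \cite{KY1} and \cite[Section 7]{KKY}), it is $\dagger$-invariant, and
\begin{equation}\label{siegel}
W_T(\phi^0)=U_{{\rm ord}_p\det T}(\alpha+\alpha^{-1})=w_{\det T}(\varphi^0)
\end{equation}
if $T\in\J(\Z_p)$ has rank at least two modulo $p$.

\subsection{Ikeda type lift}
By Deligne's theorem $|\alpha_p|=1$, so we may specialize $\alpha$ to $\alpha_p$.

\begin{theorem}[\cite{KY1}]
Put $A_f(T)=\det T^{k-\frac12}\prod_p\widetilde f_T^p(\alpha_p)$. Then $F_f=\sum_{T>0}A_f(T)\e((T,Z))$ belongs to $S_{2k+8}(\Gamma)$.
\end{theorem}

From (\ref{sa}), (\ref{equiv}) and (\ref{Wm}) we obtain, for $T>0$ and $g\in G(\A_f)$,
\begin{equation}\label{ikeda}
a_T(g;F_f)=\det T^{k-\frac12}\prod_pW_T(g_p\phi^0_p).
\end{equation}
Similarly, each $\varphi=\otimes\varphi_p$ in the finite part $\otimes'_pI'_p$ of $\pi_f$ gives an adelic cusp form $f_\varphi$ on $H$. Its $t$-th Fourier coefficient at the identity is $t^{k-1/2}\prod_pw_t(\varphi_p)$.

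\subsection{The singular form}
For $X\in\Omega(\Q_p)$ let $v(X)$ be the largest integer with $X\in p^{v(X)}\J(\Z_p)$. Define a function on $\Omega(\Q_p)\cup\{0\}$ by
$$\theta_p^0(X)=\sum_{i=0}^{v(X)}p^{3i},\qquad\theta_p^0(0)=1.$$
Put $\epsilon(0)=1$, and $\epsilon(X)=240$ for $X\ne0$.

\begin{theorem}[\cite{Ki}]
The series
$$\Theta(Z)=\sum_{X}A_\Theta(X)\e((X,Z)),\qquad A_\Theta(X)=\epsilon(X)\prod_p\theta_p^0(X),$$
summed over all $X\in\Omega(\Q)\cup\{0\}$ with $X\ge0$, is a modular form of weight $4$ for $\Gamma$.
\end{theorem}

Let $P(\Q_p)$ act on functions on $\Omega(\Q_p)\cup\{0\}$ by
\begin{equation}\label{schr}
(n(B)m\theta)(X)=\psi_p((X,B))|\nu(m)|^2\theta(X\cdot m).
\end{equation}
Let $V_p$ be the span of the translates of $\theta_p^0$. Every $\theta\in V_p$ satisfies
\begin{equation}\label{zero}
\theta(0)=\theta(pX)-p^3\theta(X)\quad\text{for all sufficiently small }X\in\Omega(\Q_p).
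\end{equation}
The space $V_p$ is the known model of the minimal representation (cf.\ \cite{SW}). We derive the properties we need directly from $\Theta$.

\begin{lemma}\label{min}
The space $V_p$ contains $C_c^\infty(\Omega(\Q_p))$, and it is dense in $L^2(\Omega(\Q_p),\mu)$ for a measure $\mu$ of full support. The action (\ref{schr}) extends to a smooth action of $G(\Q_p)$ on $V_p$, unitary for this norm, under which $K_p$ fixes $\theta_p^0$.
\end{lemma}

\begin{proof}
For $g\in bK_p$ with $b\in P(\Q_p)$, put $\theta^g=b\theta_p^0$. By (\ref{sa}) and (\ref{equiv}),
\begin{equation}\label{theta}
a_X(g;\Theta)=\epsilon(X)\prod_p\theta^{g_p}(X)\qquad(X\ge0).
\end{equation}
Take $g_i\in G(\Q_p)$ and $c_i\in\C$. If $\sum c_i\theta^{g_i}=0$, then $\sum c_ig_i\Theta$ vanishes at all $g$ with $g_p=1$, and hence everywhere by weak approximation. The converse holds because the positive points of $\Omega(\Q)$ are dense in $\Omega(\Q_p)$. This identifies $V_p$ with the $G(\Q_p)$-module generated by $\Theta$.

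The form $\Theta$ is square integrable. Indeed it is bounded on a Siegel set, and $\int(y_1y_2y_3)^{-14}y_1^{16}y_2^8\,dy$ converges over $1\ll y_1\ll y_2\ll y_3$. So $V_p$ has an invariant inner product.

For a compact open set $C\subset\J(\Q_p)$, multiplication by its characteristic function $1_C$ is a convolution over $N(\Q_p)$, and it is an orthogonal projection. Since $M(\Q_p)$ is transitive on $\Omega(\Q_p)$, the space $V_p$ contains $C_c^\infty(\Omega(\Q_p))$. On this subspace the inner product is given by the measure $\mu(C)=\|1_C\|^2$.

As $C$ shrinks to $0$, the projections converge strongly to the projection onto the $N(\Q_p)$-fixed vectors in the completion. By Mautner's phenomenon and strong approximation, such a vector is fixed by $G(\R)^+$. It has weight $4$, so it is zero. Thus $C_c^\infty(\Omega(\Q_p))$ is dense, and the norm on $V_p$ is the $L^2$-norm.
\end{proof}

By (\ref{theta}), there is a $G(\A_f)$-equivariant map $\theta\mapsto\Theta_\theta$ from $\otimes'_pV_p$ to adelic forms of weight $4$, with $a_X(1;\Theta_\theta)=\epsilon(X)\theta(X)$ for $X\ge0$.

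\section{Double coset decomposition}

In Sections 4--6 we fix $p$ and drop it from the notation. Groups and varieties stand for their $\Q_p$-points.

Let $\gamma_1,\dots,\gamma_7$ and $\varpi_1,\dots,\varpi_7$ be the simple roots and the fundamental weights, numbered as in Bourbaki, with $(\gamma_i,\gamma_i)=2$. Put $e={\rm diag}(0,0,1)$. We arrange that $P$ is obtained by omitting $\gamma_7$, that the root subgroup of $\gamma_7$ is $n(\Q_pe)$, and that the other root spaces of $N$ span $e^\perp$. Then $\nu=2\varpi_7=\varpi_6+\gamma_7$.

Let $Q$ be the maximal parabolic subgroup obtained by omitting $\gamma_6$. Its Levi subgroup has type $D_5A_1$. It has the character $\chi=\varpi_6$, and its modulus character is $|\chi|^{13}$. The group $Q\cap M$ is the stabilizer of the line $\Q_pe$ for the right action, and $Q\cap\iota P\iota=(Q\cap M)\,\bar n(\Q_pe)$.

Let $\pr:Q\to PGL_2$ be the projection onto the adjoint group of the factor $A_1$. This factor acts on diagonal matrices through their last entry. We identify it with $H$ by this action followed by conjugation by $a(-1)$. Then
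\begin{equation}\label{pr}
\begin{gathered}
\pr(n(B))=u(-(e,B)),\qquad\pr(\bar n(ce))=\bar u(-c),\\
\pr(m)=a(t),\qquad\chi(m)=\nu(m)t^{-1}\qquad\text{if }e\cdot m=te.
\end{gathered}
\end{equation}

The open double coset in $Q\bs G/P$ is $Q\iota P=QM\iota N$. The next lemma will allow us to discard the others.

\begin{lemma}\label{coset}
If $g\notin Q\iota P$, there is $B\in\J$ with $gn(B)g^{-1}\in\ker(\pr)$ and $\psi(\Tr B)\ne1$.
\end{lemma}

\begin{proof}
We may assume that $g=wm$, with $w$ in the Weyl group and $m\in M$. Put $\lambda=w^{-1}\varpi_6$ and $\gamma=w^{-1}\gamma_7$. Call a root $\omega$ of $N$ \emph{bad} if $(\omega,\lambda)<0$ or $\omega=\pm\gamma$. The element $w$ conjugates every other root subgroup of $N$ into $\ker(\pr)$.

Suppose that no $B$ exists. Then $T=1\cdot m^{-1}$ is orthogonal to the root spaces of all roots which are not bad. Now $\det T\ne0$, and $\det$ is a cubic form of weight $\nu$. So there are bad roots with
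$$\omega_1+\omega_2+\omega_3=2\varpi_7.$$
They are mutually orthogonal, since $(2\varpi_7,2\varpi_7)=6$ and roots of the abelian group $N$ have non-negative inner products.

We claim that the even integer $(2\varpi_7,\lambda)$ is at most $-4$. If no $\omega_i$ equals $\pm\gamma$, it is at most $-3$, and the claim follows. Suppose that $\omega_1=\pm\gamma$. Then $(\omega_1,\lambda)=0$, and for $i=2,3$ the number
$$(\omega_i,\lambda)=(\omega_i,\lambda+\gamma)=(w\omega_i,2\varpi_7)$$
is even and negative. This proves the claim.

Thus $(w\varpi_7,\varpi_6)\le-2$. The only weights of the $56$-dimensional representation with this property are $-\varpi_7$ and $-\varpi_7+\gamma_7$. They are conjugate under the Weyl group of $Q$. Hence $g\in Q\iota P$, a contradiction.
\end{proof}

\section{Computation of Satake parameters}

Regard characters of the maximal torus of $G$ as cocharacters of $\widehat G$. Let $\rho$ be half the sum of the positive roots of $D_5=\langle\gamma_1,\dots,\gamma_5\rangle$, and put
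\begin{equation}\label{sat}
s_p(\alpha,\beta)=\varpi_6(\alpha)\,\gamma_7(\beta)\,\rho(p)\in\widehat G.
\end{equation}
The cocharacter $\varpi_6$ grades the $56$-dimensional representation in degrees $2,1,0,-1,-2$. As representations of $Spin_{10}\times SL_2$, the pieces are
$$(1,2),\quad(16,1),\quad(10,2),\quad(16^*,1),\quad(1,2).$$
Since $\rho=(4,3,2,1,0)$, the eigenvalues of $s_p(\alpha,\beta)$ are
\begin{equation}\label{eigen}
\beta^{\pm1}\{\alpha^2,1,\alpha^{-2}\},\quad\beta^{\pm1}p^i\ (|i|\le4),\quad\alpha^{\pm1}p^i\ (|i|\le5),\quad\alpha^{\pm1}p^i\ (|i|\le2).
\end{equation}

For $\eta\in\mathcal H$, write the value of its Satake transform at $s_p(\alpha,\beta)$ as $R_\eta(\beta+\beta^{-1})$, with $R_\eta\in\cO[x]$. Let $T(p)\in\mathcal H$ be the element whose Satake transform is the character of the $56$-dimensional representation. By (\ref{eigen}), $R_{T(p)}=c_1x+c_0$, where
$$c_1=\alpha^2+1+\alpha^{-2}+\sum_{|i|\le4}p^i,\qquad c_0=(\alpha+\alpha^{-1})\Big(\sum_{|i|\le5}p^i+\sum_{|i|\le2}p^i\Big).$$
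The function $c_1$ is positive on the unit circle. So we can define
$$\sT=\sT_p=c_1^{-1}(T(p)-c_0)\in\mathcal H\otimes\cO.$$

Let $G$ act diagonally on $V\otimes I$, and put $\bv=\theta^0\otimes\phi^0$.

\begin{prop}\label{hecke}
We have $\eta\bv=R_\eta(\sT)\bv$ for all $\eta\in\mathcal H$.
\end{prop}

To prove this we introduce the representation which replaces the missing ambient group. Put $\sigma=s+\frac{13}2$. Let $\cS$ be the space of locally constant functions $\Phi:G\times H\to\cO$, compactly supported modulo $Q$, such that
$$\Phi(qg,\pr(q)x)=|\chi(q)|^\sigma\Phi(g,x)\qquad(q\in Q).$$
The group $G\times H$ acts on $\cS$ by right translation. For $X=e\cdot m\in\Omega$ put
$$\Phi_X(g,x)=|\nu(m)|^{-\sigma}\Phi(mg,x).$$
By (\ref{pr}) this is independent of the choice of $m$, and
\begin{align}
\Phi_X(n(B)mg,x)&=|\nu(m)|^\sigma\,\Phi_{X\cdot m}\big(g,u((X,B))x\big),\label{P1}\\
\Phi_X(g,\bar u(c)x)&=\Phi_X(\bar n(cX)g,x),\label{P2}\\
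\Phi_X(g,a(t)^{-1}x)&=|t|^\sigma\,\Phi_{tX}(g,x).\label{P3}
\end{align}

We identify $\theta\otimes\phi$ with the function $g\mapsto\phi(g)\,g\theta$. Then $V\otimes I$ is the space of smooth functions $v:G\to V\otimes\cO$ with $v(bg)=|\nu(b)|^{s+9/2}\,b\,v(g)$ for $b\in P$. Define
$$\xi(\Phi)(g)(X)=\int_{\Q_p}\Phi_X(g,u(b))\psi(-b)\,db.$$
Write $X=tX_0$ with $X_0$ primitive, and let $g$ stay in a compact set. By (\ref{P3}), the integrand vanishes unless $a(t)^{-1}u(b)$ lies in a fixed compact set. So it has compact support in $(X,b)\in\Omega\times\Q_p$. By (\ref{P1}) and (\ref{schr}), $\xi$ is therefore a $G$-map $\cS\to V\otimes I$. It satisfies $\xi(u(b)\Phi)=\psi(b)\xi(\Phi)$, where $u(b)$ acts on the second variable.

\begin{proof}[Proof of Proposition \ref{hecke}]
We have $G=QK$ and $\pr(Q\cap K)=K'$. So $\Phi\mapsto\Phi(1,\cdot)$ identifies $\cS^{K\times K'}$ with the spherical Hecke algebra $\cO[\st]$ of $H$. Let $\Phi^0$ correspond to the characteristic function of $K'$. Then $\eta\Phi^0=R(\st)\Phi^0$ for some polynomial $R$.

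Specialize $\alpha$, and let $\pi$ be the unramified representation of $H$ with parameter $\beta^{\pm1}$ and spherical vector $v_\pi$. The formula $\int_H\Phi(g,x)\pi(x)v_\pi\,dx$ defines a $G$-map from $\cS$ to the normalized induced representation ${\rm Ind}_Q^G((\pi\circ\pr)\otimes|\chi|^s)$. It sends $\Phi^0$ to a non-zero spherical vector, whose Satake parameter is (\ref{sat}). It sends $R(\st)\Phi^0$ to $R(\beta+\beta^{-1})$ times that vector. Hence $R=R_\eta$. In particular $\sT\Phi^0=\st\Phi^0$.

Put $\delta_j=\xi(U_j(\st)\Phi^0)$. We have shown that
\begin{equation}\label{delta}
\delta_j=U_j(\sT)\delta_0,\qquad\eta\delta_j=R_\eta(\sT)\delta_j.
\end{equation}
If $v(X)=i$, then (\ref{rec}) and (\ref{P3}) give
$$\delta_j(1)(X)=p^{j/2}p^{i\sigma}\int_{\Q_p}1_{K'}\big(a(p^{-i})u(b)a(p^j)\big)\psi(-b)\,db.$$
This equals $\alpha^jp^{6j}$ if $i=j$, and it is zero otherwise. So, with $y=\alpha^{-1}p^{-6}$,
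\begin{equation}\label{expand}
\bv=\sum_{j\ge0}(1+p^3+\dots+p^{3j})\,y^j\delta_j,
\end{equation}
in the sense that the values at $g=1$ agree pointwise on $\Omega$. A $K$-fixed vector is determined by this value. By the Iwasawa decomposition, a Hecke operator acts on it through a finite combination of the operators (\ref{schr}). So it may be applied to (\ref{expand}) term by term, and the proposition follows from (\ref{delta}).
\end{proof}

We record one more consequence. Put $D(x)=(1-yx+y^2)(1-p^3yx+p^6y^2)$. Since $(1-z\sT+z^2)\sum_jz^j\delta_j=\delta_0$ for $z=y$ and $z=p^3y$, (\ref{expand}) gives
\begin{equation}\label{D}
D(\sT)\bv=(1-p^3y^2)\,\delta_0.
\end{equation}

\section{Comparison of Whittaker functions}

The group $H$ acts on $V$ as a subgroup of $G$, and hence diagonally on $V\otimes I'$. As before, we view elements of $V\otimes I'$ as functions $H\to V\otimes\cO$. For $X\in\Omega\cup\{0\}$ with $\Tr X\ne1$, define linear maps on $V\otimes I$ and $V\otimes I'$ by
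$$\cW(\theta\otimes\phi)(X)=\theta(X)W_{1-X}(\phi),\qquad\cW'(\theta\otimes\varphi)(X)=\theta(X)w_{1-\Tr X}(\varphi).$$
They satisfy $\cW(n(B)v)=\psi(\Tr B)\cW(v)$ and $\cW'(u(b)v')=\psi(b)\cW'(v')$. The functions $\cW(v)$ and $\cW'(v')$ both satisfy (\ref{zero}). So an identity between them need only be checked for $X\ne0$.

\begin{prop}\label{key}
For every $g\in G$ there is a $K'$-fixed vector $\bv'_g\in V\otimes I'$ such that
$$\cW(g\,R(\sT)\bv)=\cW'(R(\st)\bv'_g)\qquad\text{for all }R\in\cO[x].$$
If $g\in{\rm Aut}(\J)K$, we may take $\bv'_g=g\theta^0\otimes\varphi^0$.
\end{prop}

Let $\cS^\circ\subset\cS$ be the subspace of functions supported on $Q\iota P\times H$. For $\Phi\in\cS^\circ$ put
$$\xi'(\Phi)(x)(X)=\int_\J\Phi_X(\iota n(B),\iota x)\psi(-\Tr B)\,dB.$$

\begin{lemma}\label{fubini}
The map $\xi'$ is an $H$-map $\cS^\circ\to V\otimes I'$, and
$$c(\alpha)\,\cW(\xi(\Phi))=c'(\alpha)\,\cW'(\xi'(\Phi)).$$
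\end{lemma}

\begin{proof}
Modulo $Q$, the support of $\Phi$ is covered by points $(m'\iota n(B'),x')$ with $(m',B',x')$ in a compact set. Suppose that $\Phi_X(\iota n(B),\iota x)\ne0$, with $X=e\cdot m$. Then $m\iota n(B)=qm'\iota n(B')$ and $\iota x=\pr(q)x'$ for some $q\in Q\cap\iota P\iota$. Write $q=m_0\bar n(ce)$ with $e\cdot m_0=te$. For fixed $x$, the element $\pr(q)=a(t)\bar u(-c)$ lies in a compact set. Hence so do $X=te\cdot m'\in\Omega$ and $B=B'+ce\cdot m'$. Thus $\xi'(\Phi)(x)\in C_c^\infty(\Omega)\otimes\cO$.

We have $\iota u(b)=\bar u(b)\iota$ and $\bar n(bX)\iota n(B)=\iota n(B+bX)$. So (\ref{P2}) and (\ref{P3}) give
$$\xi'(\Phi)(u(b)a(t)x)(X)=\psi(b\Tr X)\,|t|^{s+\frac12}\,|t|^6\,\xi'(\Phi)(x)(tX).$$
Since $\nu(a(t))=t^3$, this says that $\xi'(\Phi)\in V\otimes I'$. The equivariance is clear.

It suffices to prove the identity for large $|\alpha|$. If $\iota n(B)\in NmK$, then (\ref{P1}) gives
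$$\int|\Phi_X(\iota n(B),u(b))|\,db\ll|\nu(m)|^{{\rm Re}\,\sigma},$$
and the right side is integrable in $B$. So
$$\iint\Phi_X(\iota n(B),u(b))\,\psi(-\Tr B-b)\,dB\,db$$
converges absolutely. Computing it in the two orders, we obtain
\begin{equation}\label{two}
\int_\J\xi(\Phi)(\iota n(B))\psi(-\Tr B)\,dB=\int_{\Q_p}\xi'(\Phi)(\iota u(b))\psi(-b)\,db.
\end{equation}
By Lemma \ref{min}, both sides converge as integrals with values in $L^2(\Omega)$.

Now apply the unitary operator $\iota$. It belongs to both $G$ and $H$, so we need no formula for it. If $\xi(\Phi)$ is replaced by a pure tensor $\theta\otimes\phi$, the left side becomes
$$\int_\J\phi(\iota n(B))\psi(-\Tr B)\,n(B)\theta\,dB.$$
By (\ref{schr}) and (\ref{rankone}), this is the function $|1-\Tr X|^sc(\alpha)\cW(\theta\otimes\phi)(X)$. By linearity, the left side of (\ref{two}) becomes $|1-\Tr X|^sc(\alpha)\cW(\xi(\Phi))(X)$. In the same way, the right side becomes $|1-\Tr X|^sc'(\alpha)\cW'(\xi'(\Phi))(X)$. The two functions agree almost everywhere, and they are locally constant where $\Tr X\ne1$. This proves the lemma.
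\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $g$. Let $\mathfrak a$ be the set of $R_0\in\cO[x]$ for which there is a $K'$-fixed $v'\in V\otimes I'$ with
\begin{equation}\label{match}
\cW(g\,R(\sT)R_0(\sT)\bv)=\cW'(R(\st)v')\qquad\text{for all }R.
\end{equation}
It is an ideal, and we must show that $1\in\mathfrak a$.

\emph{Step 1: $D\in\mathfrak a$.} By Lemma \ref{coset}, no $N$-orbit in $Q\bs(G\times H)$ outside the open cell carries a non-zero distribution which is equivariant for $\psi\circ\Tr$. By \cite[Theorem 6.9]{BZ}, the corresponding twisted Jacquet module of $\cS/\cS^\circ$ vanishes. So for a sufficiently large lattice $L\subset\J$,
$$\Phi={\rm vol}(L)^{-1}\int_L\psi(-\Tr B)\,n(B)g\Phi^0\,dB$$
lies in $\cS^\circ$. It is $K'$-fixed. By (\ref{delta}) and Lemma \ref{fubini},
$$\cW(gR(\sT)\delta_0)=\cW(\xi(R(\st)\Phi))=\frac{c'(\alpha)}{c(\alpha)}\,\cW'(R(\st)\xi'(\Phi)).$$
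Now (\ref{D}) shows that $D\in\mathfrak a$.

\emph{Step 2: $\mathfrak a\cap\cO\ne0$.} The coefficients of $\sT$ are $\dagger$-invariant. So are the values $W_T(g'\phi^0)$ for $g'\in G$, by (\ref{Wm}) and the functional equation of the Siegel series. Applying $\dagger$ to (\ref{match}), we see that $D^\dagger\in\mathfrak a$. The roots of $D$ are $\alpha p^i+\alpha^{-1}p^{-i}$ for $i=3,6$. So $D$ and $D^\dagger$ have no common root in $\C(\alpha)$. Their resultant is a non-zero element of $\mathfrak a\cap\cO$.

\emph{Step 3: if $|\alpha_0|=1$ and $(\alpha-\alpha_0)R_0\in\mathfrak a$, then $R_0\in\mathfrak a$.} Let $v'$ be the vector attached to $(\alpha-\alpha_0)R_0$, and let $v'_0=\sum\theta_i\otimes\varphi_i$ be its value at $\alpha_0$. Then $\cW'(R(\st)v'_0)=0$ for all $R$. By (\ref{rec}), $\cW'(a(t)v'_0)=0$ for all $t\neq0$. This means that
$$\sum_i\theta_i(X)w_t(\varphi_i)=0\qquad\text{whenever }t\ne0\text{ and }t+\Tr X\ne0.$$
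By continuity, the last condition can be dropped. Hence $v'_0=0$, and $v'$ is divisible by $\alpha-\alpha_0$. The quotient satisfies (\ref{match}) for $R_0$.

A non-zero element of $\cO$ is a unit times a product of such factors $\alpha-\alpha_0$. So $1\in\mathfrak a$, which proves the first assertion.

\emph{Step 4: the case $g=1$.} If $X\in\Omega$ is integral, then $(1-X)^\#\not\equiv0\bmod p$. Indeed, otherwise (\ref{rankone}) gives $X\equiv(\Tr X-1)1$. Since $X^\#=0$, this forces both $\Tr X\equiv1$ and $X\equiv0$, which is impossible. So (\ref{siegel}) shows that $\cW(\bv)=\cW'(\theta^0\otimes\varphi^0)$.

Therefore $v'=\bv'_1-\theta^0\otimes\varphi^0$ is $K'$-fixed and satisfies $\cW'(v')=0$. For large $|\alpha|$ this means, as in Lemma \ref{fubini}, that
$$\int_{\Q_p}v'(\iota u(b))\psi(-b)\,db=0\quad\text{in }L^2(\Omega).$$
The integral over $\Z_p$ is $v'(1)$. The rest has norm at most $\|v'(1)\|\sum_{j\ge1}|\alpha|^{-2j}$. Hence $v'=0$ for all large $|\alpha|$, and so identically.

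Finally let $r\in{\rm Aut}(\J)$. Then $\cW(rv)(X)=\cW(v)(X\cdot r)$, and the same holds for $\cW'$ and the operator $r\otimes1$. This operator commutes with $H$. So the case $g\in rK$ follows from the case $g=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the global situation and specialize $\alpha=\alpha_p$ at each $p$. Put $\bv=\otimes\bv_p$, and let $\cW,\cW'$ be the products of the local maps. For $n=\prod p^{j_p}$ put
$$\sT_n=\prod_pU_{j_p}(\sT_p),\qquad\st_n=\prod_pU_{j_p}(\st_p).$$
The $n$-th Fourier coefficient of a form $h'\in S_\ell(SL_2(\Z))$ is $n^{(\ell-1)/2}$ times the first coefficient of $\st_nh'$.

For a function $w$ put
$$\Lambda^\pm(w)=\sum_X\epsilon(X)\,(1-\Tr X)^{\pm(k-\frac12)}\,w(X),$$
where $X$ runs over the elements of $\Omega(\Q)\cup\{0\}$ with $\pm X\ge0$ and $\Tr X<1$. For the functions which occur below, $\Lambda^+$ is a finite sum. The sum $\Lambda^-$ is regularized as follows. We insert the factor $(1-\Tr X)^{-z}$ with ${\rm Re}\,z$ large, continue analytically to ${\rm Re}\,z>0$, and let $z\to0$. The integrals below show that this is possible.

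\subsection{Fourier coefficients on $G$}
There are constants $C^\pm>0$ depending only on $k$, with $C^+=1$, such that
\begin{equation}\label{Gside}
a_1(g;\Psi_f^\pm)=C^\pm\Lambda^\pm(\cW(g\bv))\qquad(g\in G(\A_f)).
\end{equation}
For the sign $+$, multiply (\ref{ikeda}) and (\ref{theta}). For $X\ge0$, the element $1-X$ is positive definite exactly when $\Tr X<1$.

For the sign $-$, we have $2k+4\ge28$, so Lemma \ref{hol} applies. Insert $\det Y^z$ in its integral. The result is holomorphic for ${\rm Re}\,z>0$ and continuous at $z=0$. For large ${\rm Re}\,z$ it can be computed term by term. We find that the $T$-th coefficient of $\Psi_f^-$ is the regularized sum
$$C^-\det T^{2k-5}\sum_{X\ge0}A_\Theta(X)\,A_f(T+X)\det(T+X)^{1-2k}.$$
Put $T=1\cdot m$ and replace $X$ by $-X\cdot m$. This gives (\ref{Gside}) for $g=m\in M(\Q)^+$, each side carrying the factor $\nu(m)^{-13/2}$. The general case follows from (\ref{sa}).

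By (\ref{Gside}) and Proposition \ref{hecke},
\begin{equation}\label{glob}
\eta\Psi_f^\pm=R_\eta(\sT_p)\Psi_f^\pm\qquad(\eta\in\mathcal H_p).
\end{equation}

\subsection{Fourier coefficients on $H$}
For $\theta\in\otimes'_pV_p$ put $\theta^c(X)=\overline{\theta(-X)}$. This antilinear map fixes every $g\theta^0$, so it commutes with $G(\A_f)$. Define adelic cusp forms of weight $\ell$ on $H$ by
\begin{align*}
\mathcal P^+(\theta\otimes\varphi)&=\Theta_\theta(\tau1)f_\varphi(\tau),\\
\mathcal P^-(\theta\otimes\varphi)&={\rm Hol}\big(\overline{\Theta_{\theta^c}(\tau1)}\,f_\varphi(\tau)({\rm Im}\,\tau)^{12}\big).
\end{align*}
Both maps are linear and $H(\A_f)$-equivariant. Their first Fourier coefficients are
\begin{equation}\label{Hside}
a_1(1;\mathcal P^\pm(v'))=C_1^\pm\Lambda^\pm(\cW'(v')),
\end{equation}
where $C_1^+=1$ and $C_1^-=(4\pi)^{-12}\Gamma(2k-1)/\Gamma(\ell-1)$. For the sign $+$ this is immediate. For the sign $-$ it follows from the classical formula for the holomorphic projection, with $y^z$ inserted. The term with index $X\le0$ involves
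$$\int_0^\infty e^{-4\pi(1-\Tr X)y}y^{2k-2+z}\,dy,$$
which contributes the factor $(1-\Tr X)^{1-2k-z}$.

\subsection{Modularity of the kernel}
Put $c^\pm=C^\pm/C_1^\pm$. For $g\in G(\A_f)$, let $\bv'_g=\otimes\bv'_{g_p}$ be given by Proposition \ref{key}. It is fixed by $\prod K_p'$, so $\mathcal P^\pm(\bv'_g)\in S_\ell(SL_2(\Z))$. The proposition gives $\cW(g\sT_n\bv)=\cW'(\st_n\bv'_g)$. By (\ref{Gside}) and (\ref{Hside}),
\begin{equation}\label{mod}
\sum_{n\ge1}n^{\frac{\ell-1}2}a_1(g;\sT_n\Psi_f^\pm)\,q^n=c^\pm\,\mathcal P^\pm(\bv'_g).
\end{equation}

Thus every Fourier coefficient of (\ref{kernel}) with respect to $Z$ lies in $S_\ell(SL_2(\Z))$. Since $S_{2k+8\pm4}(\Gamma)$ has finite dimension, we can write $\mathcal K_f^\pm=\sum_h\cF_{f,h}(Z)h(\tau)$ with $\cF_{f,h}\in S_{2k+8\pm4}(\Gamma)$. The $\sT_n$ span the algebra generated by the $\sT_p$. So for every polynomial $R$ in finitely many variables,
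$$R\big((\sT_p)_p\big)\Psi_f^\pm=\sum_hR\big((\beta_p+\beta_p^{-1})_p\big)\,\cF_{f,h}.$$
Taking $R=1$ gives the decomposition in the theorem.

Distinct forms $h$ have distinct systems of eigenvalues. So a suitable $R$ sends $\Psi_f^\pm$ to a single $\cF_{f,h}$, and $\sT_p\cF_{f,h}=(\beta_p+\beta_p^{-1})\cF_{f,h}$. By (\ref{glob}),
$$\eta\cF_{f,h}=R_\eta(\beta_p+\beta_p^{-1})\cF_{f,h}\qquad(\eta\in\mathcal H_p).$$
Once (1) is known, this proves (2), and (3) follows from (\ref{eigen}).

\subsection{Non-vanishing}
Let $T=1\cdot m$ be integral with $\det T=1$, where $m\in M(\Q)^+$. By Section \ref{domain}, $m\in{\rm Aut}(\J)(\Q_p)K_p$ for every $p$. So we may take $\bv'_m=m\theta^0\otimes\varphi^0$. Since $m^{-1}1=T^{-1}$, we have $\Theta_{m\theta^0}(\tau1)=\vartheta_T(\tau)$. Therefore $\mathcal P^\pm(\bv'_m)={\rm Hol}(\vartheta_T^\pm f)$, and (\ref{mod}) proves (4).

The series $\vartheta_1$ and $\vartheta_E$ of Remark \ref{ex} span $M_{12}(SL_2(\Z))$. So by (4), a linear combination of two Fourier coefficients of $\cF_{f,h}$ equals $\langle E_{12}f,h\rangle$ for the sign $+$, and $\langle f,E_{12}h\rangle$ for the sign $-$. Here $E_{12}$ is the elliptic Eisenstein series. By Rankin's method, each of these numbers is a non-zero multiple of
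$$L(6,\pi_f\times\pi_h)/\zeta(12).$$
The Euler product converges absolutely at $s=6$, so it does not vanish there. This proves (1) and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{vector}}

Write $\ell=2k+12+2r$. Let $[\,\cdot\,,\cdot\,]_r$ be the $r$-th Rankin--Cohen bracket for the weights $12$ and $2k$. There is a polynomial $B_r$ with $[q^x,q^{1-x}]_r=B_r(x)q$. The map $\theta\otimes\varphi\mapsto[\Theta_\theta(\tau1),f_\varphi]_r$ is $H(\A_f)$-equivariant. The first Fourier coefficient of the image of $v'$ is $\Lambda^+(B_r(\Tr X)\cW'(v'))$.

Regard $\Theta$ and $F_f$ as functions on $G(\Q)\bs G(\A)$. Let $\partial\in{\rm Lie}(H)\otimes\C$ be the weight raising operator. At $g_\infty=1$, the $X$-th Fourier coefficient of $\partial^i\Theta$ is that of $\Theta$ multiplied by a polynomial in $\Tr X$ of degree exactly $i$. So we can choose a linear combination $\Psi$ of the products $(\partial^i\Theta)F_f$, $0\le i\le r$, whose Fourier coefficient of index $1$ at $g\in G(\A_f)$ is
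$$a_1(g;\Psi)=\Lambda^+\big(B_r(\Tr X)\,\cW(g\bv)\big).$$

At infinity, $\Psi$ lies in a quotient of the tensor product of two unitary lowest weight modules. It therefore generates a finite direct sum of lowest weight modules. It is rapidly decreasing, so it is a $K$-fixed cusp form. The Hecke module $\mathcal U$ generated by $\Psi$ is thus finite dimensional and spanned by eigenforms. The product is a $G(\A_f)$-equivariant function of its two factors. So by Proposition \ref{hecke}, each $\eta\in\mathcal H_p$ acts on $\mathcal U$ as $R_\eta(\sT_p)$.

For integral $T=1\cdot m$ with $\det T=1$, Proposition \ref{key} gives, as in (\ref{mod}),
$$\sum_{n\ge1}n^{\frac{\ell-1}2}a_1(m;\sT_n\Psi)\,q^n=[\vartheta_T,f]_r.$$
By linear independence of characters, the system $\sT_p\mapsto\beta_p+\beta_p^{-1}$ occurs in $\mathcal U$ as soon as $\langle[E_{12},f]_r,h\rangle\ne0$.

As in \cite{Za}, the bracket $[E_{12},f]_r$ is a non-zero multiple of the Poincar\'e series $\sum_\gamma f^{(r)}|_\ell\gamma$. This series converges absolutely, because $|f^{(r)}(\tau)|({\rm Im}\,\tau)^{\ell/2}\ll({\rm Im}\,\tau)^6$. Unfolding shows that $\langle[E_{12},f]_r,h\rangle$ is again a non-zero multiple of $L(6,\pi_f\times\pi_h)/\zeta(12)$.

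Hence $\mathcal U$ contains an eigenform with Satake parameters $s_p(\alpha_p,\beta_p)$. Any irreducible summand of the representation which it generates has the required properties. \qed

\begin{thebibliography}{KKY}
\bibitem[Ar]{Ar} J. Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque 171--172 (1989).
\bibitem[Ba]{Ba} W. L. Baily, \emph{An exceptional arithmetic group and its Eisenstein series}, Ann. of Math. 91 (1970).
\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[DS]{DS} A. Dvorsky and S. Sahi, \emph{Tensor products of singular representations and an extension of the $\theta$-correspondence}, Selecta Math. 4 (1998).
\bibitem[EG]{EG} N. Elkies and B. H. Gross, \emph{The exceptional cone and the Leech lattice}, Int. Math. Res. Not. (1996).
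\bibitem[Gr]{Gr} B. H. Gross, \emph{Groups over $\Z$}, Invent. Math. 124 (1996).
\bibitem[I1]{I1} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. 154 (2001).
\bibitem[I2]{I2} T. Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).
\bibitem[Ka1]{Ka1} M. Karel, \emph{Fourier coefficients of certain Eisenstein series}, Ann. of Math. 99 (1974).
\bibitem[Ka2]{Ka2} M. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979).
\bibitem[KKY]{KKY} H. Katsurada, H. H. Kim and T. Yamauchi, \emph{Period of the Ikeda type lift for $E_{7,3}$}, Math. Z. 302 (2022).
\bibitem[Ki]{Ki} H. H. Kim, \emph{Exceptional modular form of weight $4$ on an exceptional domain contained in $\C^{27}$}, Rev. Mat. Iberoamericana 9 (1993).
\bibitem[KY1]{KY1} H. H. Kim and T. Yamauchi, \emph{Cusp forms on the exceptional group of type $E_7$}, Compos. Math. 152 (2016).
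\bibitem[KY2]{KY2} H. H. Kim and T. Yamauchi, \emph{Miyawaki type lift for $GSpin(2,10)$}, arXiv:1509.00523.
\bibitem[KY3]{KY3} H. H. Kim and T. Yamauchi, \emph{Non-vanishing of Miyawaki type lift}, arXiv:1807.06791.
\bibitem[MR]{MR} Z. Mao and S. Rallis, \emph{A trace formula for dual pairs}, Duke Math. J. 87 (1997).
\bibitem[Mi]{Mi} I. Miyawaki, \emph{Numerical examples of Siegel cusp forms of degree $3$ and their zeta-functions}, Mem. Fac. Sci. Kyushu Univ. Ser. A 46 (1992).
\bibitem[SW]{SW} G. Savin and M. Woodbury, \emph{Structure of internal modules and a formula for the spherical vector of minimal representations}, J. Algebra 312 (2007).
\bibitem[Sh]{Sh} Y. Shan, \emph{The global exceptional theta correspondence for the dual pair $F_4\times PGL_2$}, arXiv:2501.19101.
\bibitem[St]{St} J. Sturm, \emph{The critical values of zeta functions associated to the symplectic group}, Duke Math. J. 48 (1981).
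\bibitem[Za]{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627 (1977).
\end{thebibliography}
\end{document}
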